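\documentclass[11pt]{article}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{thm-restate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\setlist[enumerate]{itemsep=0em}

\title{Oddomorphisms force clique immersions\\ of linear order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An \emph{oddomorphism} is a graph homomorphism which behaves, modulo two, like a covering map of odd degree. We prove that every graph with an oddomorphism to $K_{42t+37}$ contains $K_t$ as an immersion. This settles a conjecture of Jim\'enez, Moore, Quiroz, and Yoo, who gave a cubic bound. It follows that passing from a graph class to its homomorphism distinguishing closure increases the order of the largest clique immersion by at most a constant factor.
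\end{abstract}

\section{Introduction}

Given a homomorphism $f$ from a simple graph $G$ to a simple graph $H$, a vertex $v$ of $G$ is \emph{odd} (respectively, \emph{even}) if it has an odd (respectively, even) number of neighbors in $f^{-1}(y)$ for every neighbor $y$ of $f(v)$. The map $f$ is an \emph{oddomorphism} if every vertex of $G$ is odd or even and every fiber $f^{-1}(x)$ contains an odd number of odd vertices. Roberson~\cite{Roberson} introduced oddomorphisms in order to study which graphs can be told apart by counting homomorphisms from a given class. They describe exactly which graphs $G$ distinguish the two members of a Cai--F\"urer--Immerman-type pair~\cite{CFI} built over $H$.

In this paper we determine, up to a constant factor, how large a clique immersion is forced by an oddomorphism to a complete graph. An \emph{immersion} of $K_t$ consists of $t$ distinct vertices together with edge-disjoint paths, one joining each pair of them. Jim\'enez, Moore, Quiroz, and Yoo~\cite{JMQY} proved that an oddomorphism to $K_n$ forces an immersion of $K_t$ when $n=\binom{t}{2}(7t+7)$. They conjectured that $n=ct$ suffices for some absolute constant $c$. We prove their conjecture.

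\begin{thm}
\label{thm:clique}
Let $t$ and $n$ be positive integers with $n\geq 42t+37$. Then every simple graph with an oddomorphism to $K_n$ admits an immersion of $K_t$.
\end{thm}

In particular, one may take $c=79$. The order of growth is optimal, since the identity map on $K_n$ is an oddomorphism. It is suggested in~\cite{JMQY} that even $c=1$ might be possible, and this question remains open. Our argument does not require the target graph to be complete. It only requires the target to contain, as an immersion, a simple graph of large minimum degree; Theorem~\ref{thm:main} gives the general statement.

Theorem~\ref{thm:clique} has the following counterpart for homomorphism counts. We write $\hom(F,A)$ for the number of homomorphisms from $F$ to $A$. Two simple graphs $A$ and $B$ are \emph{indistinguishable} over a class $\mathcal{F}$ of simple graphs if $\hom(F,A)=\hom(F,B)$ for all $F\in\mathcal{F}$. The \emph{homomorphism distinguishing closure} of $\mathcal{F}$ consists of all simple graphs $F$ such that $\hom(F,A)=\hom(F,B)$ whenever $A$ and $B$ are indistinguishable over $\mathcal{F}$.

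\begin{corollary}
\label{cor:closure}
Let $t$ be a positive integer, and let $F$ belong to the homomorphism distinguishing closure of the class of simple graphs with no immersion of $K_t$. Then $F$ admits no immersion of a simple graph of minimum degree at least $42t+36$. In particular, $F$ has no immersion of $K_{42t+37}$ and is $(42t+36)$-colorable.
\end{corollary}

The study of these equivalence relations goes back to Lov\'asz~\cite{Lovasz67}, who proved that indistinguishability over all graphs is isomorphism. Graphs of bounded tree-width yield the levels of the Weisfeiler--Leman algorithm~\cite{Dvorak}, and planar graphs yield quantum isomorphism~\cite{MR}. A common way to bound the power of a class is to show that some parameter cannot grow much along an oddomorphism. Roberson~\cite{Roberson} did this for the maximum degree, and Neuen~\cite{Neuen} did it for tree-width. The cubic bound of~\cite{JMQY} shows in the same way that no proper immersion-closed class determines all graphs up to isomorphism. In contrast, Neuen and Seppelt~\cite{NS} proved that the graphs with no subdivision of $K_5$ do determine all graphs.

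There is also a line of work on forcing clique immersions by degree conditions. DeVos, Dvo\v{r}\'ak, Fox, McDonald, Mohar, and Scheide~\cite{DDFMMS} showed that every simple graph of minimum degree at least $200t$ has an immersion of $K_t$. The bound was lowered to $11t+7$ by Dvo\v{r}\'ak and Yepremyan~\cite{DY} and to $7t+7$ by Gauthier, Le, and Wollan~\cite{GLW}. These theorems fail for graphs with parallel edges.

Our proof shares its first and last steps with that of~\cite{JMQY}. We first split off the paths which run between pairs of fibers, obtaining an $(n-1)$-regular graph, and we finish by applying the theorem of~\cite{GLW}. The difficulty is that the regular graph may have many parallel edges. In~\cite{JMQY}, two vertices are merged when they are joined by $\binom{t}{2}$ parallel edges, which is enough to carry every path of a $K_t$ immersion. This is the source of the extra quadratic factor.

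We replace the merging step by two lemmas. Lemma~\ref{lem:reduce} removes, at no cost, any even subset of a fiber whose boundary involves at most half of the other fibers. Lemma~\ref{lem:clusters} shows that a set of vertices carrying only $\mathcal{O}(t)$ edge-disjoint spanning trees can stand in for a single vertex when we look for a dense simple graph, however many edges leave the set.

The remaining sections are arranged as follows. Section~\ref{sec:prelim} fixes notation, lists the theorems we use, and states the main theorem (Theorem~\ref{thm:main}). In Section~\ref{sec:joins} we translate oddomorphisms into systems of joins and show how to reduce such systems. In Section~\ref{sec:dense} we turn highly connected sets into the vertices of a simple graph. Section~\ref{sec:proof} contains the proof of the main theorem and of its two consequences above.

\section{Preliminaries}
\label{sec:prelim}

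Graphs are finite, non-null, and loopless. They may have parallel edges unless they are called simple. For a set $X$ of vertices, $\delta(X)$ denotes the set of edges with exactly one end in $X$, and $E(X)$ denotes the set of edges with both ends in $X$. We write $d(v)$ for the degree of a vertex $v$. For a function $w$ on the vertices, we set $w(X)=\sum_{v\in X}w(v)$.

For a set $J$ of edges, $\partial J$ denotes the set of vertices incident to an odd number of edges of $J$. If $J$ and $J'$ are disjoint, then $\partial(J\cup J')$ is the symmetric difference of $\partial J$ and $\partial J'$. We use the standard fact that $J$ contains $|\partial J|/2$ edge-disjoint paths whose ends partition $\partial J$ into pairs.

Let $k$ be a positive integer. A graph is \emph{$k$-tree-connected} if it has $k$ edge-disjoint spanning trees; a one-vertex graph is $k$-tree-connected for every $k$. A set of vertices is \emph{$k$-tree-connected} if it induces such a graph. For a partition $\mathcal{P}$ of a set of vertices, let $e(\mathcal{P})$ be the number of edges joining two different parts.

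\begin{thm}[Nash-Williams~\cite{NW}, Tutte~\cite{Tutte}]
\label{thm:trees}
A graph is $k$-tree-connected if and only if $e(\mathcal{P})\geq k(|\mathcal{P}|-1)$ for every partition $\mathcal{P}$ of its vertex set.
\end{thm}

\subsection{Immersions}

A \emph{trail} is a walk with no repeated edge; we allow trails with no edges. An \emph{immersion} of a graph $K$ into a graph $G$ consists of an injection $\varphi:V(K)\to V(G)$ and, for each edge $xy$ of $K$, a trail of $G$ from $\varphi(x)$ to $\varphi(y)$, so that these trails are pairwise edge-disjoint. If one exists, we say that $G$ \emph{immerses} $K$. The trails can always be shortened to paths, and they may pass through vertices in the image of $\varphi$. Thus we work with weak immersions, as in~\cite{JMQY}. The relation is transitive.

To \emph{split off} two edges $uv$ and $vu'$ at $v$ is to delete them and, if $u\neq u'$, to add a new edge $uu'$. A graph immerses every graph obtained from it in this way.

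\begin{thm}[Lov\'asz~\cite{LovaszBook}]
\label{thm:split}
Let $\ell\geq 2$, and let $v$ be a vertex of even degree in an $\ell$-edge-connected graph with at least three vertices. Then the edges at $v$ can be partitioned into pairs so that splitting off all of the pairs and deleting $v$ leaves an $\ell$-edge-connected graph.
\end{thm}

\begin{thm}[Gauthier, Le, and Wollan~\cite{GLW}]
\label{thm:GLW}
Every simple graph of minimum degree at least $7t+7$ immerses $K_t$.
\end{thm}

\subsection{The main theorem}

A \emph{weak oddomorphism} from $G$ to $H$ is a homomorphism whose restriction to some subgraph of $G$ is an oddomorphism to $H$. Its connection to homomorphism counts is the following.

\begin{thm}[Roberson~\cite{Roberson}]
\label{thm:roberson}
For every connected simple graph $H$ with at least one edge, there are simple graphs $H_0$ and $H_1$ so that $\hom(G,H_0)\geq\hom(G,H_1)$ for every simple graph $G$. The inequality is strict if and only if $G$ has a weak oddomorphism to $H$.
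\end{thm}

We can now state our result in full.

\begin{restatable}{thm}{maintheorem}
\label{thm:main}
Let $k$ be a positive integer, and let $G$ and $H$ be simple graphs so that $G$ has a weak oddomorphism to $H$. If $H$ immerses a simple graph of minimum degree at least $6k$, then $G$ immerses a simple graph of minimum degree at least $k+1$.
\end{restatable}

The proof of Theorem~\ref{thm:main} does not use Theorem~\ref{thm:GLW}. So any improvement to the bound $7t+7$ improves Theorem~\ref{thm:clique} and Corollary~\ref{cor:closure} in proportion.

\section{Reducing a system of joins}
\label{sec:joins}

In this section we replace oddomorphisms by a more flexible structure, in which edges may be reassigned from one pair of fibers to another.

Let $K$ be a simple graph with no isolated vertices. A \emph{$K$-system} in a graph $G$ consists of
\begin{enumerate}
\item pairwise disjoint sets $Z_x\subseteq V(G)$ of odd size, one for each $x\in V(K)$, and
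\item pairwise disjoint sets $J_{xy}=J_{yx}\subseteq E(G)$, one for each $xy\in E(K)$, so that $\partial J_{xy}=Z_x\cup Z_y$.
\end{enumerate}
An immersion of $K$ gives a $K$-system in which every $Z_x$ is a single vertex. We first observe that it also gives a $K$-system in any graph which maps to the host by a weak oddomorphism.

\begin{lemma}
\label{lem:lift}
Let $G$, $H$, and $K$ be simple graphs so that $K$ has no isolated vertices. If $G$ has a weak oddomorphism to $H$ and $H$ immerses $K$, then $G$ has a $K$-system.
\end{lemma}
\begin{proof}
By passing to a subgraph, we may assume that there is an oddomorphism $f$ from $G$ to $H$. For $u\in V(H)$, let $O_u$ be the set of odd vertices in $f^{-1}(u)$. For $uv\in E(H)$, let $E_{uv}$ be the set of edges of $G$ between $f^{-1}(u)$ and $f^{-1}(v)$. The sets $E_{uv}$ are pairwise disjoint. Since every vertex is odd or even, $\partial E_{uv}=O_u\cup O_v$.

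Take an immersion of $K$ into $H$, with injection $\varphi$ and paths $P_{xy}$. Let $Z_x=O_{\varphi(x)}$, and let $J_{xy}$ be the union of the sets $E_{uv}$ over all edges $uv$ of $P_{xy}$. When we compute $\partial J_{xy}$, the set $O_u$ appears twice for each internal vertex $u$ of $P_{xy}$. Hence $\partial J_{xy}=Z_x\cup Z_y$. The sets $J_{xy}$ are pairwise disjoint because the paths are edge-disjoint.
\end{proof}

A $K$-system in $G$ is \emph{matched} if the sets $Z_x$ partition $V(G)$, the sets $J_{xy}$ partition $E(G)$, and each $J_{xy}$ is a perfect matching on $Z_x\cup Z_y$. Such a matching may contain edges with both ends in $Z_x$, or with both ends in $Z_y$. Given a matched $K$-system, a vertex $x$ of $K$, and a set $X\subseteq Z_x$, we define two numbers. Let $a(X)$ be the number of edges between $X$ and $Z_x\setminus X$. Let $c(X)$ be the number of neighbors $y$ of $x$ in $K$ so that some edge joins $X$ to $Z_y$.

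The next lemma says that we may assume these two numbers are never both small. The idea is that each matching $J_{xy}$ which does not leave $X$ contains a perfect matching on $X$. If most of the matchings are of this kind, then we can use them to correct the parities of the others, and $X$ is no longer needed.

\begin{lemma}
\label{lem:reduce}
Let $K$ be a simple graph with no isolated vertices, and let $G$ be a graph with a $K$-system. Then $G$ immerses a graph with a matched $K$-system so that
\[
a(X)+2c(X)\geq d_K(x)
\]
for every $x\in V(K)$ and every nonempty set $X\subseteq Z_x$.
\end{lemma}
\begin{proof}
Among all graphs that $G$ immerses and all $K$-systems in them, choose one for which $\sum_x|Z_x|$ is minimum. Each $J_{xy}$ contains edge-disjoint paths which pair up the vertices of $Z_x\cup Z_y$. Form a new graph on $\bigcup_x Z_x$ with one edge for each of these paths. The paths are all pairwise edge-disjoint, so $G$ immerses the new graph. The sets $Z_x$ have not changed. Hence we may assume that the system is matched.

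Fix $x\in V(K)$ and a nonempty set $X\subseteq Z_x$. Let $A$ be the set of neighbors $y$ of $x$ for which $J_{xy}\cap\delta(X)\neq\emptyset$, and let $B$ be the set of all other neighbors of $x$. For each neighbor $y$ of $x$, the matching $J_{xy}$ covers $X$, and so
\begin{equation}
\label{eq:parity}
|J_{xy}\cap\delta(X)|\equiv|X|\pmod 2.
\end{equation}
Moreover, if no edge joins $X$ to $Z_y$, then every edge of $J_{xy}\cap\delta(X)$ is counted by $a(X)$.

First suppose that $|X|$ is odd. By \eqref{eq:parity}, each neighbor of $x$ which is not counted by $c(X)$ contributes at least one edge to $a(X)$. So $a(X)+c(X)\geq d_K(x)$, which is enough.

Now suppose that $|X|$ is even. We claim that $|A|>|B|$. Otherwise there is an injection $\pi:A\to B$. For each $y\in B$, the set $M_y=J_{xy}\cap E(X)$ is a perfect matching on $X$, and so $\partial M_y=X$. Define
\[
Z_x'=Z_x\setminus X
\qquad\text{and}\qquad
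J_{xy}'=
\begin{cases}
J_{xy}\cup M_{\pi(y)} & \text{if } y\in A,\\
J_{xy}\setminus M_y & \text{if } y\in B,
\end{cases}
\]
and leave all other sets of the system as they are. The set $Z_x'$ has odd size. The edge sets remain pairwise disjoint since $\pi$ is injective. For each neighbor $y$ of $x$, the set $\partial J_{xy}'$ is the symmetric difference of $Z_x\cup Z_y$ and $X$, which is $Z_x'\cup Z_y$. We have therefore found a $K$-system with a smaller value of $\sum_x|Z_x|$, a contradiction. This proves the claim.

At least $|A|-c(X)$ members $y$ of $A$ have no edge from $X$ to $Z_y$. By \eqref{eq:parity}, each of them contributes at least two edges to $a(X)$. Thus
\[
a(X)+2c(X)\geq 2|A|>|A|+|B|=d_K(x),
\]
and the lemma follows.
\end{proof}

\section{Finding a dense simple immersion}
\label{sec:dense}

The goal of this section is Lemma~\ref{lem:clusters}, which finds a simple graph of large minimum degree given many mutually adjacent tree-connected sets. We cannot just contract these sets. A $k$-tree-connected set may have far more than $k$ edges on its boundary, and then it need not be able to carry all of the trails which would pass through the contracted vertex. Instead we collect the boundary edges at several vertices inside the set, making sure that each of these vertices receives more than $k$ of them.

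The following lemma does the collecting. When $k=1$ it is a version of the familiar device of grouping terminals along a spanning tree; see for instance~\cite{CKS}. The first case of the proof is the usual reduction step for unions of $k$ spanning trees; see~\cite{FS}.

\begin{lemma}
\label{lem:gather}
Let $k$ be a positive integer, let $G$ be a $k$-tree-connected graph, and let $w:V(G)\to\mathbb{Z}_{\geq 0}$ satisfy $w(V(G))\geq k+1$. Then there is a family of pairwise edge-disjoint trails in $G$ so that
\begin{enumerate}
\item exactly $w(v)$ of the trails begin at $v$, for each vertex $v$, and
\item at each vertex, either no trail ends or at least $k+1$ trails end.
\end{enumerate}
Here a trail with no edges may appear in the family more than once.
\end{lemma}
\begin{proof}
Write $V=V(G)$. We use induction on $|V|$. If $|V|=1$, then we take $w(V)$ trails with no edges. So let $|V|\geq 2$. After deleting edges, we may assume that $G$ is the union of edge-disjoint spanning trees $T_1,\dots,T_k$.

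\medskip
\noindent\emph{Case 1: some vertex $v$ satisfies $d(v)+w(v)\leq 2k$.}

We first arrange that $v$ has degree at most two in each tree. Suppose that $v$ has degree at least three in $T_1$. Since $d(v)\leq 2k$, it is a leaf of another tree, say $T_2$. Let $p$ be its neighbor in $T_2$. Choose an edge $e=vq$ of $T_1$ so that the component $C$ of $T_1-e$ containing $q$ does not contain $p$. The path of $T_2$ from $q$ to $p$ avoids $v$, and it has an edge $g$ with exactly one end in $C$. Then $T_1-e+g$ and $T_2-g+e$ are spanning trees. The degree of $v$ has dropped by one in the first tree and is now two in the second. Repeating this exchange gives the desired trees.

Now $v$ is a leaf of exactly $2k-d(v)\geq w(v)$ of the trees. In each of these trees, delete the edge at $v$. In each of the other trees, split off the two edges at $v$. This yields a $k$-tree-connected graph $G'$ on $V\setminus\{v\}$. Choose a set $D$ of $w(v)$ of the deleted edges. For each $u\neq v$, let $w'(u)$ be $w(u)$ plus the number of edges of $D$ at $u$. Then $w'(V\setminus\{v\})=w(V)$, so we may apply the induction hypothesis to $G'$ and $w'$.

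In the resulting trails, replace each split edge by the two edges it came from. Then, for each edge $vu\in D$, place that edge in front of one of the trails beginning at $u$, using different trails for different edges of $D$. The trails remain edge-disjoint and their last vertices do not change. So they have the required properties.

\medskip
\noindent\emph{Case 2: every vertex $v$ satisfies $d(v)+w(v)\geq 2k+1$.}

Every nonempty set $X\subseteq V$ spans at most $k(|X|-1)$ edges. Therefore
\begin{align*}
|\delta(X)|+w(X)&=\sum_{v\in X}\bigl(d(v)+w(v)\bigr)-2|E(X)|\\
&\geq(2k+1)|X|-2k(|X|-1)\geq 2k+1.
\end{align*}
Form a graph $G^+$ from $G$ by doubling every edge and adding a new vertex $r$ joined to each $v\in V$ by $2w(v)$ edges. All degrees of $G^+$ are even, and by the inequality above, $G^+$ is $(4k+2)$-edge-connected.

Choose a nonempty set $W\subseteq V$, as small as possible, for which there is a graph $L$ on $W\cup\{r\}$ with the following properties.
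\begin{enumerate}[label=(\alph*)]
\item All degrees of $L$ are even, and $L$ is $(4k+2)$-edge-connected.
\item The vertex $r$ has degree $2w(V)$ in $L$.
\item There is an immersion of $L$ into $G^+$ which maps each vertex to itself.
\end{enumerate}
The choice is possible since we could take $W=V$ and $L=G^+$.

We claim that for each $v\in W$, more than half of the edges of $L$ at $v$ go to $r$. Suppose that this fails for $v$. Then $v$ has a neighbor in $W$, so $L$ has at least three vertices. Pair the edges at $v$ as in Theorem~\ref{thm:split}, so that $(4k+2)$-edge-connectivity is preserved. Subject to this, let as few pairs as possible consist of two edges to $r$.

Suppose that there is such a pair. At most half of the edges at $v$ go to $r$, so some other pair consists of edges $vp$ and $vq$ with $p,q\neq r$ (possibly $p=q$). Pair each of $vp$ and $vq$ with one of the two edges to $r$ instead. In the graph obtained after splitting, this removes one edge $pq$ if $p\neq q$, and adds edges $pr$ and $rq$. No cut becomes smaller, contrary to the choice of the pairing. So no pair consists of two edges to $r$. Splitting off all of the pairs and deleting $v$ therefore preserves (a), (b), and (c). This contradicts the choice of $W$ and proves the claim.

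By (a), each $v\in W$ has degree at least $4k+2$ in $L$, and so it is joined to $r$ by at least $2k+2$ edges. By (b) and (c), the edges of $L$ at $r$ correspond to $2w(V)$ edge-disjoint trails of $G^+$ from $r$ to $W$. Since $r$ has degree $2w(V)$ in $G^+$, each edge of $G^+$ at $r$ is the first edge of exactly one of these trails, and none of them returns to $r$. Remove these first edges. We obtain walks in $G$ so that $2w(v)$ of them begin at each vertex $v$, all of them end in $W$, at least $2k+2$ of them end at each vertex of $W$, and each edge of $G$ is used at most twice in total.

Now consider the following flow problem. Each vertex $v$ has a supply of exactly $w(v)$, and each edge of $G$ carries a net flow of at most one unit in either direction. Each vertex of $W$ must absorb at least $k+1$ units, and no other vertex may absorb anything. Sending half a unit along each of our walks is a feasible solution. All of the bounds are integers, so by the integrality theorem for network flows there is an integral solution. Decompose it into paths and cycles, and discard the cycles. The remaining $w(V)$ paths form the desired family.
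\end{proof}

Two disjoint sets of vertices are \emph{adjacent} if some edge has an end in each.

\begin{lemma}
\label{lem:clusters}
Let $k$ be a positive integer, and let $\mathcal{P}$ be a nonempty collection of pairwise disjoint $k$-tree-connected sets of vertices in a graph $G$. Suppose that each set in $\mathcal{P}$ is adjacent to at least $k+1$ other sets in $\mathcal{P}$. Then $G$ immerses a simple graph of minimum degree at least $k+1$.
\end{lemma}
\begin{proof}
Let $F$ be a set containing exactly one edge between each two adjacent sets in $\mathcal{P}$. For each vertex $v$, let $w(v)$ be the number of edges of $F$ at $v$. Then $w(P)\geq k+1$ for each $P\in\mathcal{P}$, so we can apply Lemma~\ref{lem:gather} to the subgraph induced on $P$. Let $W$ be the set of vertices at which one of the resulting trails ends. For each vertex $v$, assign the $w(v)$ trails beginning at $v$ bijectively to the edges of $F$ at $v$.

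Consider an edge of $F$ between sets $P$ and $P'$. Together with its two assigned trails, it forms a trail from $W\cap P$ to $W\cap P'$. These longer trails are pairwise edge-disjoint, so they give an immersion of a graph with vertex set $W$. This graph is simple because no two edges of $F$ join the same pair of sets. Each of its vertices has degree at least $k+1$ by Lemma~\ref{lem:gather}.
\end{proof}

\section{Proving the main theorem}
\label{sec:proof}

It remains to find the sets to which Lemma~\ref{lem:clusters} will be applied. We obtain them by partitioning each $Z_x$ according to the following well-known consequence of Theorem~\ref{thm:trees}.

\begin{lemma}
\label{lem:partition}
For every positive integer $k$, the vertex set of any graph has a partition $\mathcal{P}$ into $k$-tree-connected sets so that $e(\mathcal{P})\leq k(|\mathcal{P}|-1)$.
\end{lemma}
\begin{proof}
Choose a partition $\mathcal{P}$ which maximizes $k|\mathcal{P}|-e(\mathcal{P})$. Comparing it to the partition with one part gives the inequality. Now let $P\in\mathcal{P}$, and let $\mathcal{Q}$ be a partition of $P$. Replacing $P$ by the parts of $\mathcal{Q}$ changes the maximized quantity by $k(|\mathcal{Q}|-1)-e(\mathcal{Q})$. So $e(\mathcal{Q})\geq k(|\mathcal{Q}|-1)$, and $P$ is $k$-tree-connected by Theorem~\ref{thm:trees}.
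\end{proof}

We now recall the main theorem and prove it.

\maintheorem*

\begin{proof}
Let $K$ be a simple graph of minimum degree at least $6k$ which $H$ immerses. By Lemmas~\ref{lem:lift} and~\ref{lem:reduce}, the graph $G$ immerses a graph $G'$ with a matched $K$-system so that
\begin{equation}
\label{eq:ac}
a(X)+2c(X)\geq 6k
\end{equation}
for every nonempty subset $X$ of any $Z_x$.

For each $x\in V(K)$, apply Lemma~\ref{lem:partition} to the subgraph of $G'$ induced on $Z_x$, and let $\mathcal{P}_x$ be the resulting partition. Let $\mathcal{P}=\bigcup_x\mathcal{P}_x$ and $m=|\mathcal{P}|$. Each edge between two parts of the same partition $\mathcal{P}_x$ is counted by $a(P)$ for exactly two parts $P$. Hence
\[
\sum_{P\in\mathcal{P}}a(P)=2\sum_{x\in V(K)}e(\mathcal{P}_x)<2km.
\]
Summing \eqref{eq:ac} over all parts now gives
\[
\sum_{P\in\mathcal{P}}c(P)>2km.
\]

Let $Q$ be the simple graph with vertex set $\mathcal{P}$ in which two parts are joined when they are adjacent in $G'$. A part $P$ has edges to $c(P)$ different sets $Z_y$, so its degree in $Q$ is at least $c(P)$. Thus $Q$ has more than $km$ edges. Repeatedly delete from $Q$ a vertex of degree at most $k$, for as long as there is one. This removes at most $km$ edges, so we are left with a non-null subgraph of minimum degree at least $k+1$. Its vertices form a collection of sets satisfying the hypothesis of Lemma~\ref{lem:clusters}. So $G'$ immerses a simple graph of minimum degree at least $k+1$, and by transitivity so does $G$.
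\end{proof}

Finally, we deduce the two results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Let $k=7t+6$. The graph $K_n$ has minimum degree $n-1\geq 6k$. By Theorem~\ref{thm:main}, a graph with an oddomorphism to $K_n$ immerses a simple graph of minimum degree at least $7t+7$. It therefore immerses $K_t$ by Theorem~\ref{thm:GLW}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closure}]
Let $\mathcal{F}$ be the class of simple graphs with no immersion of $K_t$. Let $F$ be a simple graph which immerses a simple graph of minimum degree at least $42t+36$. We show that $F$ is not in the closure of $\mathcal{F}$.

Some component $H$ of $F$ also immerses a simple graph of minimum degree at least $42t+36$. By Theorem~\ref{thm:main} with $k=7t+6$ and Theorem~\ref{thm:GLW}, no graph in $\mathcal{F}$ has a weak oddomorphism to $H$. Let $H_0$ and $H_1$ be as in Theorem~\ref{thm:roberson}. For $i\in\{0,1\}$, let $A_i$ be the disjoint union of $H_i$ and a complete graph on $s=|V(F)|$ vertices. Every connected simple graph $C$ satisfies
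\[
\hom(C,A_i)=\hom(C,H_i)+\hom(C,K_s).
\]

If $C\in\mathcal{F}$, then $\hom(C,A_0)=\hom(C,A_1)$ by Theorem~\ref{thm:roberson}. Homomorphism counts multiply over the components of the first argument, and the components of a graph in $\mathcal{F}$ lie in $\mathcal{F}$. So $A_0$ and $A_1$ are indistinguishable over $\mathcal{F}$.

On the other hand, $\hom(C,A_0)\geq\hom(C,A_1)>0$ for every component $C$ of $F$. The first inequality is strict when $C=H$, since the identity map on $H$ is an oddomorphism. Hence $\hom(F,A_0)>\hom(F,A_1)$, and $F$ is not in the closure of $\mathcal{F}$.

For the last assertion of the corollary, note that $K_{42t+37}$ has minimum degree $42t+36$. Moreover, every subgraph of a graph in the closure has a vertex of degree at most $42t+35$, so greedy coloring uses at most $42t+36$ colors.
\end{proof}

\end{document}
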